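# Countable compactness is not an $l$-invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, locally compact spaces $X$ and $Y$ such that $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic, $X$ is countably compact, and $Y$ is not. Sequential compactness is not an $l$-invariant either. Using linked support maps, we show that the failure is specific to the cardinal $\omega$: for regular $\kappa$, the property "every set of size $\kappa$ has a complete accumulation point" is an $l$-invariant if and only if $\kappa>\omega$. We also prove that linear Lindelöfness and $\kappa$-boundedness are $l$-invariants, and that the $l$-invariance of initial $\omega_1$-compactness is independent of ZFC.

## 1. Introduction

All spaces are Tychonoff. Spaces $X$ and $Y$ are *$l$-equivalent* if $C_p(X)$ and $C_p(Y)$ are linearly homeomorphic. They are *$A$-equivalent* if their free Abelian topological groups are topologically isomorphic. $A$-equivalence implies $l$-equivalence. Determining which compactness properties these relations preserve is a central part of Arhangel'skii's programme in $C_p$-theory; see [2, 16].

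### Previous results

- Compactness and pseudocompactness are $l$-invariants (Arhangel'skii [1]). So is $\kappa$-pseudocompactness, which is even preserved by uniform homeomorphisms of function spaces (Krupski [11]).
- The Lindelöf property (Velichko [17]) and the Lindelöf number (Bouziad [7]) are $l$-invariants.
- Nonlinear homeomorphisms do not preserve countable compactness, since $C_p([0,1])$ and $C_p(\mathbb R)$ are homeomorphic (Gul'ko and Khmyleva [9]).
- Countable compactness is an $A$-invariant. This recent theorem of Huang [10] solves Open Problem 7.10.1 of [3].

To my knowledge, it has remained open whether countable compactness is an $l$-invariant, and Huang's theorem is the strongest result in this direction. We show that the answer is negative.

### New results

Let $\kappa$ be an infinite cardinal. A space has property $\mathrm{CAP}(\kappa)$ if each subset of size $\kappa$ has a complete accumulation point. Thus $\mathrm{CAP}(\omega)$ is countable compactness.

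A space is *linearly Lindelöf* if it has $\mathrm{CAP}(\kappa)$ for all regular uncountable $\kappa$. It is *$\kappa$-bounded* if each subset of size at most $\kappa$ has compact closure. It is *initially $\kappa$-compact* if each open cover of size at most $\kappa$ has a finite subcover; equivalently, if it has $\mathrm{CAP}(\theta)$ for all infinite regular $\theta\le\kappa$ (see [15]).

We write $\operatorname{add}(\mathcal N)$ for the additivity of Lebesgue measure.

**Theorem A.** *There are $l$-equivalent, locally compact, zero-dimensional spaces $X$ and $Y$ such that $X$, and even $X^\omega$, is countably compact, while $Y$ is not countably compact. Given any infinite $\kappa<\operatorname{add}(\mathcal N)$, the space $X$ can be chosen initially $\kappa$-compact.*

**Theorem B.** *There are $l$-equivalent zero-dimensional spaces $X$ and $Y$ such that $X$ is sequentially compact and $Y$ is not.*

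**Theorem C.** *Let $T:C_p(X)\to C_p(Y)$ be a linear homeomorphism.*

1. *If $\kappa$ is regular and uncountable and $X$ has $\mathrm{CAP}(\kappa)$, then so does $Y$.*
2. *Suppose that the supports of $T$ and $T^{-1}$ have uniformly bounded size. If $X$ is countably compact, or sequentially compact, then so is $Y$.*
3. *If $X$ is $\kappa$-bounded, then so is $Y$.*

**Corollary D.**

1. *For an infinite regular $\kappa$, $\mathrm{CAP}(\kappa)$ is an $l$-invariant if and only if $\kappa>\omega$. Linear Lindelöfness is an $l$-invariant.*
2. *Initial $\kappa$-compactness is an $l$-invariant if $\kappa\ge\mathfrak c$, and is not one if $\kappa<\operatorname{add}(\mathcal N)$. Under Martin's Axiom it is an $l$-invariant exactly when $\kappa\ge\mathfrak c$. For $\kappa=\omega_1$, its $l$-invariance is independent of ZFC.*
3. *Sequential compactness, and initial $\kappa$-compactness for every $\kappa$, are $A$-invariants.*

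### Sources of the method

Our starting point is the method of Krupski and Kucharski [12]. The support maps of an isomorphism and its inverse are *linked*: the support of each $y$ contains a *related* point $x$, one whose support contains $y$. Once the sizes of the supports are bounded, finitely many shrinkings make the related points reflect the topology of $Y$.

Lemma 4.1 is an ultrafilter version of this idea. For $\kappa=\omega$ and integer coefficients, it is essentially Huang's argument [10]. For regular uncountable $\kappa$, the required bound comes from the pigeonhole principle. Our counterexamples exploit the remaining case, a sequence whose supports grow without bound.

The compact space $K$ in Section 3 is Plebanek's example from Banakh, Kąkol and Śliwa [5, §4]. The idea of splitting off a copy of $c_0$ by means of finitely supported measures also comes from [5]. We combine these with a Tychonoff plank construction. The use of a base tree in constructing sequentially compact spaces goes back to work such as [14].

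## 2. Preliminaries

"Almost all" means all but finitely many, and $A\subseteq^*B$ means that $A\setminus B$ is finite. We use the following standard facts about cardinal characteristics [6, 8]. None is needed for the case $\kappa=\omega$ of Theorem A.

**(S1)** We have $\omega_1\le\operatorname{add}(\mathcal N)\le\mathfrak b$. Martin's Axiom implies $\operatorname{add}(\mathcal N)=\mathfrak c$.

**(S2)** (Bartoszyński) Let $H_j$, $j\in\omega$, be countable sets, and let $F\subseteq\prod_jH_j$ have size less than $\operatorname{add}(\mathcal N)$. Then there are $\Phi_j\subseteq H_j$ with $|\Phi_j|\le2^j$ such that each $f\in F$ satisfies $f(j)\in\Phi_j$ for almost all $j$.

**(S3)** The cardinal $\mathfrak h$ is regular and uncountable, and $\mathfrak h\le\min(\mathfrak b,\mathfrak s)$. The cube $2^\theta$ is sequentially compact for $\theta<\mathfrak s$.

**(S4)** (Balcar, Pelant and Simon [4]) There are maximal almost disjoint families $\mathcal A_\alpha$, $\alpha<\mathfrak h$, of infinite subsets of $\omega$ with two properties. If $\alpha<\beta$, every member of $\mathcal A_\beta$ is almost contained in a member of $\mathcal A_\alpha$. Every infinite subset of $\omega$ almost contains a member of some $\mathcal A_\alpha$.

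Let $I_k$ be the set of binary strings of length $k$, and let $N=\bigcup_k I_k$, with the discrete topology. For $a\subseteq\omega$, put $N[a]=\bigcup_{k\in a}I_k$. Let $\mu_k$ be the uniform probability measure on $I_k$, so that
$$\mu_k(f)=2^{-k}\sum_{v\in I_k}f(v).$$
The density zero ideal is
$$\mathcal Z=\{A\subseteq N:\mu_k(A)\to0\}.$$

A *selector* is an infinite subset of $N$ that meets each $I_k$ in at most one point. Every infinite subset of $N$ contains a selector, and every selector belongs to $\mathcal Z$.

The next lemma is well known. We include its proof.

**Lemma 2.1.** *If $\mathcal F\subseteq\mathcal Z$ is countable, or more generally has size less than $\operatorname{add}(\mathcal N)$, then some $Z\in\mathcal Z$ almost contains every member of $\mathcal F$.*

*Proof.* If $\mathcal F=\{A_j:j\in\omega\}$, choose $n_0<n_1<\cdots$ such that $\mu_k(A_0\cup\dots\cup A_j)\le2^{-j}$ for $k\ge n_j$. Then $Z=\bigcup_j\bigl(A_j\cap\bigcup_{k\ge n_j}I_k\bigr)$ works.

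In general $|\mathcal F|<\mathfrak b$. So there are $n_0<n_1<\cdots$ such that each $A\in\mathcal F$ satisfies $\sup_{k\ge n_j}\mu_k(A)\le4^{-j}$ for almost all $j$. Put
$$N_j=\bigcup_{n_j\le k<n_{j+1}}I_k,\qquad H_j=\{B\subseteq N_j:\ \mu_k(B)\le4^{-j}\text{ for all }k\}.$$
Let $f_A(j)=A\cap N_j$ if this set belongs to $H_j$, and $f_A(j)=\emptyset$ otherwise. Apply (S2) to the functions $f_A$, and put $Z=\bigcup_j\bigcup\Phi_j$. Then $A\subseteq^*Z$ for all $A\in\mathcal F$, and $\mu_k(Z)\le2^{-j}$ whenever $n_j\le k<n_{j+1}$. ∎

## 3. Proof of Theorem A

### Step 1. Two compact spaces

Let
$$\Omega=\bigcup_{A\in\mathcal Z}\operatorname{cl}_{\beta N}A .$$
This is an open subspace of $\beta N$ containing $N$. Each compact subset of $\Omega$ lies in $\operatorname{cl}_{\beta N}A$ for a single $A\in\mathcal Z$, so its trace on $N$ belongs to $\mathcal Z$. In particular, $\Omega$ is not compact.

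Let $K=\Omega\cup\{\infty\}$ be the one-point compactification of $\Omega$. Let
$$L=K\cup\{p_k:k\in\omega\}$$
be obtained by adding a sequence of new isolated points converging to $\infty$. That is, $L$ is the one-point compactification of $\Omega\oplus\{p_k:k\in\omega\}$. Both $K$ and $L$ are zero-dimensional, and each has a countable dense set of isolated points.

For $f\in C(K)$ and $\varepsilon>0$, the set $\{z:|f(z)-f(\infty)|\ge\varepsilon\}$ is a compact subset of $\Omega$. Its trace on $N$ therefore belongs to $\mathcal Z$. Since $f$ is bounded,
$$\mu_k(f)\to f(\infty)\qquad\text{for every } f\in C(K).\tag{1}$$

### Step 2. An isomorphism that uses $\infty$ only at $\infty$

For $f\in C(K)$, define $Uf$ on $L$ by
$$
\begin{aligned}
Uf(v)&=f(v)-\mu_k(f)+\mu_{2k}(f) &&(v\in I_k),\\
Uf(p_k)&=\mu_{2k+1}(f) &&(k\in\omega),\\
Uf(z)&=f(z) &&(z\in K\setminus N).
\end{aligned}
$$
For $g\in C(L)$, put $m_{2k}(g)=\mu_k(g)$ and $m_{2k+1}(g)=g(p_k)$. Define $Vg$ on $K$ by
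$$
\begin{aligned}
Vg(v)&=g(v)-\mu_k(g)+m_k(g) &&(v\in I_k),\\
Vg(z)&=g(z) &&(z\in K\setminus N).
\end{aligned}
$$

Suppose $d_k\to0$. The function equal to $d_k$ on $I_k$ and to $0$ on $K\setminus N$ is continuous, being a uniform limit of functions supported on finitely many isolated points. By (1),
$$\mu_{2k}(f)-\mu_k(f)\to0,\qquad m_k(g)-\mu_k(g)\to0,\qquad Uf(p_k)\to Uf(\infty).$$
Hence $Uf\in C(L)$ and $Vg\in C(K)$. The operators $U$ and $V$ are linear and have norm at most $3$ for the supremum norms.

We have $\mu_k(Uf)=\mu_{2k}(f)$. Thus $m_j(Uf)=\mu_j(f)$ for all $j$, and substitution gives $VUf=f$. Likewise, $\mu_j(Vg)=m_j(g)$ for all $j$, and substitution gives $UVg=g$. So $V=U^{-1}$.

The defining formulas also show the following.

$(\ast)$ *For $z\ne\infty$, each of the functionals $f\mapsto Uf(z)$ and $g\mapsto Vg(z)$ is a finite linear combination of evaluations at points other than $\infty$.*

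### Step 3. The spaces

Fix an infinite $\kappa<\operatorname{add}(\mathcal N)$, for instance $\kappa=\omega$. Let $\lambda=\kappa^+$, and let $W=[0,\lambda]$ with the order topology. Define
$$X=(K\times W)\setminus\{(\infty,\lambda)\},\qquad Y=(L\times W)\setminus\{(\infty,\lambda)\}.$$
Both spaces are locally compact and zero-dimensional.

*Every $F\in C(X)$ has a unique continuous extension to $K\times W$.* Indeed, for each $v\in N$, the continuous function $F(v,\cdot)$ on $W$ is constant on some interval $[\alpha_v,\lambda]$ with $\alpha_v<\lambda$. Let $\alpha=\sup_v\alpha_v<\lambda$. Since $N$ is dense in $K$,
$$F(z,\beta)=F(z,\alpha)\qquad\text{whenever }(z,\beta)\in X\text{ and }\beta\ge\alpha.$$
So setting $F(\infty,\lambda)=F(\infty,\alpha)$ gives a continuous extension. It is unique because $X$ is dense. The same argument, with $N\cup\{p_k:k\in\omega\}$ in place of $N$, applies to $Y$.

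We may therefore identify
$$C(X)=C(K\times W)=C(W,C(K)),\qquad C(Y)=C(L\times W)=C(W,C(L)),$$
where $C(K)$ and $C(L)$ carry their norm topologies. Composition with $U$ gives a linear bijection $T:C(X)\to C(Y)$, with
$$TF(z,\beta)=U\bigl(F(\cdot,\beta)\bigr)(z),\qquad T^{-1}G(z,\beta)=V\bigl(G(\cdot,\beta)\bigr)(z).$$

For $(z,\beta)\in Y$, the functional $F\mapsto TF(z,\beta)$ is a finite linear combination of evaluations at points of $K\times\{\beta\}$. All these points belong to $X$. This is clear if $\beta<\lambda$, and it follows from $(\ast)$ if $\beta=\lambda$. Thus $T:C_p(X)\to C_p(Y)$ is continuous. The same reasoning applies to $T^{-1}$. Hence $X$ and $Y$ are $l$-equivalent.

### Step 4. Compactness properties

The sequence $(p_k,\lambda)$ converges in $L\times W$ to the deleted point. It is therefore an infinite closed discrete subset of $Y$, and **$Y$ is not countably compact**.

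The space $X$ is the union of
$$X_1=K\times[0,\lambda),\qquad X_2=(\Omega\setminus N)\times\{\lambda\},\qquad X_3=N\times\{\lambda\}.$$

- A subset of $X_1$ of size at most $\kappa$ lies in a compact set $K\times[0,\alpha]$ with $\alpha<\lambda$.
- Each point of $\Omega\setminus N$ is a free ultrafilter containing a member of $\mathcal Z$. By Lemma 2.1, a subset of $X_2$ of size at most $\kappa$ lies in a compact set $\operatorname{cl}_{\beta N}Z\times\{\lambda\}$ with $Z\in\mathcal Z$.
- The set $X_3$ is countable. Each of its infinite subsets contains a set $\sigma\times\{\lambda\}$ with $\sigma$ a selector, and this set has compact closure in $X$.

Consequently, every subset of $X$ of infinite size $\theta\le\kappa$ has a subset of size $\theta$ with compact closure. So **$X$ is initially $\kappa$-compact**, and in particular countably compact.

Finally, every sequence in $X$ has a subsequence with compact closure. By diagonalization, every sequence in $X^\omega$ has a subsequence contained in a product of compact sets. Hence $X^\omega$ is countably compact. ∎

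## 4. Linked supports: Theorem C and Corollary D

Fix a linear homeomorphism $T:C_p(X)\to C_p(Y)$. There are unique real coefficients such that
$$Tf(y)=\sum_{x\in X}a(y,x)f(x),\qquad T^{-1}g(x)=\sum_{z\in Y}b(x,z)g(z),$$
and such that the *supports*
$$S(y)=\{x:a(y,x)\ne0\},\qquad S'(x)=\{z:b(x,z)\ne0\}$$
are finite. The supports are nonempty and lower semicontinuous [13, §6.8]. For $S'$, the latter means that $\{x:S'(x)\cap O\ne\emptyset\}$ is open for each open $O\subseteq Y$. We write $S(B)=\bigcup_{y\in B}S(y)$, and similarly for $S'$.

The identity $TT^{-1}=\mathrm{id}$ gives
$$\sum_{x\in S(y)}a(y,x)\,b(x,z)=\begin{cases}1,&z=y,\\0,&z\ne y.\end{cases}\tag{2}$$
In particular, $y\in S'(S(y))$. Thus (2) is a quantitative form of the linking condition of [12].

If $X$ is pseudocompact, then so is $Y$ [1]. In that case the closed graph theorem shows that $T$ and $T^{-1}$ are bounded for the supremum norms, and
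$$\sum_x|a(y,x)|\le\|T\|,\qquad\sum_z|b(x,z)|\le\|T^{-1}\|.\tag{3}$$

For arbitrary $X$ and $Y$, let $c(y)$ be the least integer $n$ such that

- $|S(y)|\le n$ and $|S'(S(y))|\le n$;
- $|a(y,x)|\le n$ and $|b(x,z)|\le n$ for all $x\in S(y)$ and $z\in Y$.

An ultrafilter on a set of size $\kappa$ is *uniform* if all its members have size $\kappa$.

**Lemma 4.1.** *Let $E\subseteq Y$ have infinite size $\kappa$, and suppose that $c$ is bounded on $E$. Then there are $E'\subseteq E$ of size $\kappa$ and a map $\xi:E'\to X$ with the following property. If $u$ is a uniform ultrafilter on $E'$ and $\xi$ converges along $u$ to $x\in X$, then $u$ converges in $Y$ to a point of $S'(x)$.*

*Proof.* Let $c\le n$ on $E$. After shrinking $E$, we may assume that $|S'(S(y))|=m$ for all $y\in E$. Enumerate
$$S'(S(y))=\{z_1(y),\dots,z_m(y)\},\qquad z_1(y)=y.$$

For $j=2,\dots,m$ in turn, we shrink the current set, keeping its size $\kappa$, so that one of the following holds:

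- (i) $z_j$ and $z_1$ have the same limit in $\beta Y$ along every uniform ultrafilter;
- (ii) the ranges of $z_j$ and $z_1$ have disjoint closures in $\beta Y$.

This is possible. If (i) fails, the two limits along some uniform ultrafilter have disjoint closed neighbourhoods, so (ii) holds on a member of that ultrafilter. Both alternatives pass to subsets of size $\kappa$.

Let $E'$ be the final set, and let $J$ consist of $1$ and the indices satisfying (i). For $y\in E'$ and $x\in S(y)$, put
$$w(y,x)=\sum_{j\in J}b(x,z_j(y)).$$
By (2), $\sum_{x\in S(y)}a(y,x)w(y,x)=1$. We can therefore choose $\xi(y)\in S(y)$ with $|w(y,\xi(y))|\ge n^{-2}$.

Let $u$ and $x$ be as in the statement. Put
$$q_j=\lim_u z_j(y)\in\beta Y,\qquad \gamma_j=\lim_u b(\xi(y),z_j(y))\in[-n,n].$$
Then $q_j=q_1$ exactly when $j\in J$, and $\bigl|\sum_{j\in J}\gamma_j\bigr|\ge n^{-2}$. For $g\in C(\beta Y)$, continuity of $T^{-1}(g|_Y)$ at $x$ gives
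$$\sum_{z\in S'(x)}b(x,z)g(z)=\lim_u\sum_{j=1}^m b(\xi(y),z_j(y))\,g(z_j(y))=\sum_{j=1}^m\gamma_j\,g(q_j).$$
Suppose $q_1\notin S'(x)$. Choose $g$ equal to $1$ at $q_1$ and to $0$ on $S'(x)\cup\{q_j:j\notin J\}$. Then $\sum_{j\in J}\gamma_j=0$, a contradiction. So $q_1\in S'(x)$, and $q_1$ is the limit of $u$. ∎

The operator in Section 3 shows how the argument fails without a bound. Every $v\in I_{2k+1}$ is related to $p_k$, since
$$Vg(v)=g(v)+g(p_k)-\mu_{2k+1}(g).$$
But for all these $v$ at once, the term $g(p_k)$ is cancelled in the limit by an average over an unbounded number of points.

### Proof of Theorem C(1)

Suppose that $\kappa$ is regular and $X$ has $\mathrm{CAP}(\kappa)$. We first note that every map $\xi$ from a set of size $\kappa$ into $X$ converges along some uniform ultrafilter. This is clear if $\xi$ has a fibre of size $\kappa$. Otherwise its range has size $\kappa$, and so has a complete accumulation point $x$. The preimages of neighbourhoods of $x$, together with the complements of sets of size less than $\kappa$, then extend to the required ultrafilter.

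Now let $\kappa$ also be uncountable, and let $E\subseteq Y$ have size $\kappa$. The function $c$ is constant on a subset of $E$ of size $\kappa$. Lemma 4.1 and the preceding observation give a uniform ultrafilter, on a subset of $E$ of size $\kappa$, that converges in $Y$. Its limit is a complete accumulation point of $E$. ∎

### Proof of Theorem C(2)

In both cases $X$ is pseudocompact. By (3) and the hypothesis, $c$ is bounded on $Y$. For countable compactness, the preceding proof now applies with $\kappa=\omega$.

Suppose that $X$ is sequentially compact and $E\subseteq Y$ is countably infinite. Take $E'$ and $\xi$ from Lemma 4.1, and choose an infinite $E''\subseteq E'$ along which $\xi$ converges to some $x\in X$. Every free ultrafilter on $E''$ converges to a point of the finite set $S'(x)$. Hence $E''\cup S'(x)$ is compact and countable, and so is metrizable. Thus $E$ contains an injective sequence that converges in $Y$. ∎

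### Proof of Theorem C(3)

Both spaces are pseudocompact, so we identify $C(Y)$ with $C(\beta Y)$. Let $B\subseteq Y$ have size at most $\kappa$, and let $q\in\operatorname{cl}_{\beta Y}B$. It suffices to prove that $q\in Y$. Suppose that $q\notin Y$.

The set $M=\operatorname{cl}_X S(B)$ is compact. By (3),
$$|Tf(y)|\le\|T\|\sup_M|f|$$
for all $y\in B$, and hence also for $y=q$. Every continuous function on $M$ extends over $X$. So the Riesz representation theorem gives a finite signed Radon measure $\nu$ on $M$ such that
$$g(q)=\int_M T^{-1}g\,d\nu\qquad\text{for all }g\in C(\beta Y).\tag{4}$$

By lower semicontinuity, the sets $M_n=\{x\in M:|S'(x)|=n\}$ are Borel. Fix $x\in M_n$. Choose pairwise disjoint open neighbourhoods $O_1,\dots,O_n$ of the points of $S'(x)$, whose closures in $\beta Y$ miss $q$. For all $x'$ in some neighbourhood of $x$, the set $S'(x')$ meets every $O_i$. If also $x'\in M_n$, then $S'(x')\subseteq\bigcup_iO_i$. It follows that $q\notin\operatorname{cl}_{\beta Y}S'(H)$ for each compact $H\subseteq M_n$.

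By inner regularity, there is a finite union $H$ of compact subsets of the sets $M_n$ such that
$$\|T^{-1}\|\cdot|\nu|(M\setminus H)<1.$$
Choose a continuous $g:\beta Y\to[0,1]$ with $g(q)=1$ that vanishes on $S'(H)$. Then $T^{-1}g$ vanishes on $H$. So (4) gives $1\le\|T^{-1}\|\cdot|\nu|(M\setminus H)<1$, a contradiction. ∎

### Proof of Corollary D

Part (1) follows from Theorems A and C(1).

For (2), let $\kappa\ge\mathfrak c$, let $X$ be initially $\kappa$-compact, and let $Y$ be $l$-equivalent to $X$. Separable regular spaces have weight at most $\mathfrak c$, so $X$ is $\omega$-bounded. By Theorem C(3), $Y$ is $\omega$-bounded, and hence has $\mathrm{CAP}(\omega)$. By Theorem C(1), it has $\mathrm{CAP}(\theta)$ for all regular uncountable $\theta\le\kappa$. Thus $Y$ is initially $\kappa$-compact.

The negative assertion is Theorem A, and the assertion under Martin's Axiom follows from (S1). In particular, initial $\omega_1$-compactness is an $l$-invariant under CH, but not under $\mathrm{MA}+\neg\mathrm{CH}$.

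For (3), let $\varphi:A(Y)\to A(X)$ be a topological isomorphism. It induces the linear homeomorphism $Tf=(\tilde f\circ\varphi)|_Y$, where $\tilde f:A(X)\to\mathbb R$ is the homomorphism extending $f$. The coefficients of $T$ and $T^{-1}$ are integers. Each property in question implies pseudocompactness, so inequalities (3) bound the sizes of all supports. Now apply Theorem C(1) and C(2). ∎

## 5. Proof of Theorem B

We construct a sequentially compact space in which every weak\* cluster point of $(\mu_k)$ is a point mass, but no subsequence of $(\mu_k)$ converges. We then add points $p_k$ that behave asymptotically like the measures $\mu_k$.

### Step 1. Capturing selectors

**Lemma 5.1.** *Let $a\subseteq\omega$ be infinite, and let $F\subseteq\prod_kI_k$ have size less than $\mathfrak h$. There are an infinite $b\subseteq a$ and $Z\in\mathcal Z$ such that each $x\in F$ satisfies $x(k)\in Z$ for almost all $k\in b$.*

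*Proof.* Regard strings as elements of $2^\omega$ by appending zeros. By (S3), the cube $2^{F\times\omega}$ is sequentially compact. After shrinking $a$, we may therefore assume that $(x(k))_{k\in a}$ converges to some $r_x\in2^\omega$ for each $x\in F$.

Apply sequential compactness of $2^F$ to the sequence $i\mapsto(r_x(i))_{x\in F}$. This gives an infinite $e\subseteq\omega$ on which every $r_x$ is eventually constant. Choose pairwise disjoint sets $e_j\subseteq e$ with $|e_j|=j+1$.

For $x\in F$, choose $h_x(j)$ such that $x(k)$ and $r_x$ agree on $e_j$ whenever $k\in a$ and $k\ge h_x(j)$. Since $|F|<\mathfrak b$, there are $k_0<k_1<\cdots$ in $a$ with $k_j>\max e_j$ such that, for each $x\in F$, we have $k_j\ge h_x(j)$ for almost all $j$. Put
$$b=\{k_j:j\in\omega\},\qquad Z=\bigcup_j\{v\in I_{k_j}:v\text{ is constant on }e_j\}.$$
Then $\mu_{k_j}(Z)=2^{-j}$, and $\mu_k(Z)=0$ for $k\notin b$. So $Z\in\mathcal Z$. For each $x\in F$ and almost all $j$, the string $x(k_j)$ agrees with $r_x$ on $e_j$, and $r_x$ is constant on $e_j$. Hence $x(k_j)\in Z$. ∎

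### Step 2. A tree

Take the families from (S4), and let $\mathbb T=\{(\alpha,a):\alpha<\mathfrak h,\ a\in\mathcal A_\alpha\}$. For a node $t=(\alpha,a)$, call $\alpha$ its level and write $a_t=a$. Put $s<t$ if $s$ has smaller level than $t$ and $a_t\subseteq^*a_s$.

Each node has exactly one predecessor at each smaller level. Nodes $s$ and $t$ are comparable if and only if $a_s\cap a_t$ is infinite.

Every infinite $a\subseteq\omega$ has $\mathfrak c$ almost disjoint infinite subsets, so $a_t\subseteq^*a$ for $\mathfrak c$ many nodes $t$. There are $\mathfrak c$ selectors. By recursion, we can assign distinct nodes $t(\sigma)$ to the selectors $\sigma$ so that
$$a_{t(\sigma)}\subseteq^*\{k:\sigma\cap I_k\ne\emptyset\}.$$
For each node $t$, choose $x_t\in\prod_kI_k$, requiring that the range of $x_t$ contain $\sigma$ if $t=t(\sigma)$. Put $D_t=\{x_t(k):k\in a_t\}$. Then
$$\text{every infinite subset of $N$ almost contains some $D_t$.}\tag{5}$$

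Call $t$ *good* if there is $Z_t\in\mathcal Z$ such that, for every $s<t$, we have $x_s(k)\in Z_t$ for almost all $k\in a_t$. Let $G$ be the set of good nodes, and fix such a set $Z_t$ for each $t\in G$.

**Lemma 5.2.** *Every infinite $a\subseteq\omega$ almost contains $a_t$ for some $t\in G$.*

*Proof.* Choose $t_0$ with $a_{t_0}\subseteq^*a$. Given $t_n$, apply Lemma 5.1 to $a_{t_n}$ and $\{x_s:s\le t_n\}$, obtaining $b_n\subseteq a_{t_n}$ and $Z^n\in\mathcal Z$. Choose $t_{n+1}$ such that $a_{t_{n+1}}\subseteq^*b_n$ and $b_n\setminus a_{t_{n+1}}$ is infinite. Then $t_n<t_{n+1}$.

Let $\delta<\mathfrak h$ be the supremum of the levels of the $t_n$. Take an infinite set almost contained in every $a_{t_n}$. By maximality of $\mathcal A_\delta$, it has infinite intersection with $a_t$ for some node $t$ of level $\delta$. Then $t>t_n$ for every $n$, and each $s<t$ satisfies $s\le t_n$ for some $n$. Moreover, $a_t\subseteq^*a$, and $a_t\subseteq^*b_n$ for every $n$.

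By Lemma 2.1, some member of $\mathcal Z$ almost contains all the sets $Z^n$. It witnesses that $t$ is good. ∎

For $t\in G$, put $B_t=N[a_t]\setminus Z_t$. For $s\in\mathbb T$ and $t\in G$,
$$D_s\cap B_t\text{ is finite unless }t\le s.\tag{6}$$
Indeed, if $s$ and $t$ are incomparable, then $a_s\cap a_t$ is finite. If $s<t$, then (6) follows from the choice of $Z_t$.

### Step 3. The spaces

Identify subsets of $G$ with points of the cube $2^G$. Let $\Sigma\subseteq2^G$ consist of the sets of size less than $\mathfrak h$. Let $P\subseteq2^G$ consist of the chains that are downward closed in $G$. Put $R=\Sigma\cup P$.

**Lemma 5.3.** *The space $R$ is sequentially compact.*

*Proof.* The union of countably many members of $\Sigma$ has size less than $\mathfrak h$. So $\Sigma$ is sequentially compact by (S3).

The set $P$ is closed in $2^G$. Let $(C_n)$ be a sequence in $P$. For fixed $i$, the sets $C_i\cap C_j$ are initial segments of the well-ordered set $C_i$, so every subsequence of them has a nondecreasing subsequence. By diagonalizing, we may assume that $(C_i\cap C_j)_{j>i}$ is nondecreasing for every $i$. A node that belongs to two of the $C_n$ then belongs to almost all of them. Hence $(C_n)$ converges, and its limit is in $P$. ∎

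Let $D=N\cup\{p_k:k\in\omega\}$ be discrete, where the $p_k$ are new points. Let $D\cup\{*\}$ be its one-point compactification. Define $\pi:D\to2^G$ by
$$\pi(v)=\{t\in G:v\in B_t\}\quad(v\in N),\qquad\pi(p_k)=\{t\in G:k\in a_t\}.$$
Let
$$Y=\{(\pi(d),d):d\in D\}\cup(R\times\{*\})\subseteq2^G\times(D\cup\{*\}).$$
We identify $d$ with $(\pi(d),d)$, and $r\in R$ with $(r,*)$. The space $Y$ is zero-dimensional, and the points of $D$ are isolated. Let $X_0$ be the closed subspace $N\cup R$.

*The space $X_0$ is sequentially compact.* By Lemma 5.3 and (5), it suffices to find an injective sequence in each $D_s$ that converges in $X_0$. There are fewer than $\mathfrak h$ nodes $t\le s$. By (S3), there is an injective sequence $(v_n)$ in $D_s$ such that $\pi(v_n)$ converges on all coordinates $t\in G$ with $t\le s$. By (6), it converges to $0$ on every other coordinate. So $(v_n)$ converges to a point of $\Sigma$.

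*The space $Y$ is not sequentially compact.* Let $a\subseteq\omega$ be infinite, and split it into two infinite parts. Applying Lemma 5.2 to one part gives $t\in G$ such that both $a\cap a_t$ and $a\setminus a_t$ are infinite. The $t$-th coordinate of $(\pi(p_k))_{k\in a}$ does not converge. Thus $(p_k)$ has no convergent subsequence.

### Step 4. The linear homeomorphism

For a free ultrafilter $u$ on $\omega$, put $r_u=\{t\in G:a_t\in u\}$. Then $r_u\in P$, and $\lim_up_k=r_u$ in $Y$. We claim that
$$\lim_u\mu_k(f)=f(r_u)\qquad\text{for every }f\in C(X_0).\tag{7}$$

A basic neighbourhood $O$ of $r_u$ prescribes the coordinates in a finite set $F\subseteq G$ and omits a finite set $H\subseteq D$. The set of those $k$ for which $I_k\cap H=\emptyset$ and $\pi(p_k)$ agrees with $r_u$ on $F$ belongs to $u$. For such $k$,
$$I_k\setminus\bigcup_{t\in F}Z_t\subseteq O.$$
Hence $\lim_u\mu_k(O)=1$. Since $X_0$ is sequentially compact, $f$ is bounded, and (7) follows.

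Next, *a function $g:Y\to\mathbb R$ is continuous if and only if $g|_{X_0}$ is continuous and $g(p_k)-\mu_k(g)\to0$.*

If $g$ is continuous, then (7) shows that $g(p_k)-\mu_k(g)$ tends to $0$ along every free ultrafilter, and hence tends to $0$. Conversely, suppose that the two conditions hold. A nonprincipal convergent ultrafilter on $Y$ either contains the closed set $X_0$, or is the image of a free ultrafilter $u$ on $\omega$ under $k\mapsto p_k$. In the first case, $g$ preserves its limit because $g|_{X_0}$ is continuous. In the second case, its limit is $r_u$, and (7) gives $\lim_ug(p_k)=\lim_u\mu_k(g)=g(r_u)$. So $g$ is continuous.

Give $c_0$ the topology inherited from $\mathbb R^\omega$. By the preceding criterion,
$$g\longmapsto\Bigl(g|_{X_0},\ \bigl(g(p_k)-\mu_k(g)\bigr)_{k\in\omega}\Bigr)$$
is a linear bijection of $C_p(Y)$ onto $C_p(X_0)\times c_0$. It is a homeomorphism because each $\mu_k$ has finite support contained in $X_0$.

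Finally, let $[0,\omega]$ be the convergent sequence with its limit. The map
$$h\longmapsto\bigl(h(\omega),\,h(0)-h(\omega),\,h(1)-h(\omega),\dots\bigr)$$
is a linear homeomorphism of $C_p([0,\omega])$ onto $c_0$. Therefore $Y$ is $l$-equivalent to the zero-dimensional, sequentially compact space $X=X_0\oplus[0,\omega]$. ∎

## 6. Remaining questions

Our results leave two questions open.

1. Is there a ZFC example as in Theorem B in which both spaces are compact?
2. What is the least $\kappa$ for which initial $\kappa$-compactness is an $l$-invariant? By Corollary D, it lies between $\operatorname{add}(\mathcal N)$ and $\mathfrak c$.
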